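\documentclass[leqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}{\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[A Poisson summation formula for $K3$ surfaces]
{$K3$ surfaces, Mukai duality, and Green functions of Ricci-flat metrics: a Poisson summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Poisson summation formula for every Ricci-flat $K3$ surface.
It says that the Green function of the surface, twisted by two instantons, coincides with the twisted Green function of
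the Mukai dual $K3$ surface when points and instantons exchange their roles.
We deduce that the scalar Green function of every Ricci-flat $K3$ surface is a special value of a spectral zeta function,
up to an additive constant which we compute.
We also obtain a Plancherel formula and an analogue of Kronecker's second limit formula for determinants of Laplacians.
The same method gives a closed formula for the Green function of every ALE gravitational instanton.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In \cite{MY}, Ma and Yoshikawa determined a holomorphic torsion invariant of $K3$ surfaces with anti-symplectic involution.
They twisted it by the theta characteristics without cohomology on the fixed curve and applied the bosonization formula.
This gave an exact formula for a product of determinants of Laplacians of an invariant Ricci-flat metric.
Their formula is an equivariant version of a question of Borcherds \cite[Example 15.2]{Borcherds} on Ricci-flat metrics without symmetry,
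and they ask whether it can be understood without algebraic geometry.
\par
On a flat torus, exact formulae of this kind come from Poisson summation.
Here we show that there is a Poisson summation formula for an arbitrary Ricci-flat $K3$ surface, and we derive exact spectral formulae from it.
No symmetry is assumed. We first describe the classical model.
\par
Let $L\subset{\bf R}^{4}$ be a lattice of covolume $1$. The function $|z|^{-2}$ is its own Fourier transform. Hence, in the sense of distributions,
\begin{equation}
\label{eqn:flat}
\sum_{n\in L}\frac{e^{2\pi i\langle z+n,\xi\rangle}}{4\pi^{2}|z+n|^{2}}
=
\sum_{k\in L^{\lor}}\frac{e^{2\pi i\langle k,z\rangle}}{4\pi^{2}|k-\xi|^{2}}.
\end{equation}
The left-hand side is the Green function of ${\bf R}^{4}/L$, twisted by the flat line bundle $\xi$ and evaluated at $z$.
The right-hand side is the Green function of the dual torus, twisted by $z$ and evaluated at $\xi$.
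\par
A Ricci-flat $K3$ surface $X$ has neither translations nor non-trivial flat bundles.
It does have a substitute for the dual torus, namely a compact four-dimensional moduli space $Y$ of instantons on $X$.
By Mukai \cite{Mukai84}, \cite{Mukai87}, $Y$ is again a $K3$ surface, and its $L^{2}$-metric is Ricci-flat.
We scale both metrics to have volume $1$. Let $E\to X\times Y$ be the universal bundle with its universal connection, and let $r$ be its rank.
We call $(X,Y,E)$ a {\em dual pair} (Definition~\ref{def:dual}).
Every Ricci-flat $K3$ surface of volume $1$ belongs to a dual pair with $r=2$ (Proposition~\ref{prop:existence}).
\par
Set $E_{y}=E|_{X\times\{y\}}$ and $E^{x}=E|_{\{x\}\times Y}$. Consider the Laplacians $\nabla^{*}\nabla$
$$
\Delta^{X}_{y,y'}\ \hbox{ on sections of }E_{y}\otimes E_{y'}^{\lor},
\qquad
\Delta^{Y}_{x,x'}\ \hbox{ on sections of }E^{x}\otimes(E^{x'})^{\lor}.
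$$
The integral kernels $G^{X}_{y,y'}(x,x')$ and $G^{Y}_{x,x'}(y,y')$ of their inverses lie in the same vector space
\begin{equation}
\label{eqn:W}
E_{(x,y)}\otimes E_{(x,y')}^{\lor}\otimes E_{(x',y)}^{\lor}\otimes E_{(x',y')}.
\end{equation}
Our main theorem is the counterpart of \eqref{eqn:flat}.

\begin{theorem}
\label{thm:main:1}
Let $(X,Y,E)$ be a dual pair. If $x\not=x'$ and $y\not=y'$, then $\Delta^{X}_{y,y'}$ and $\Delta^{Y}_{x,x'}$ are invertible and
$$
G^{X}_{y,y'}(x,x')=G^{Y}_{x,x'}(y,y').
$$
Moreover, $(Y,X,E)$ is also a dual pair.
\end{theorem}

Thus the fundamental solutions of two elliptic equations on two different curved manifolds are the same function of four points.
\par
Our second result concerns the Ricci-flat metric of $Y$ alone. Let $G_{Y}(y,y')$ be the Green function of the scalar Laplacian of $Y$,
normalized to have mean zero. Let $\zeta_{y,y'}(s)=\sum_{j}\lambda_{j}^{-s}$ be the spectral zeta function of $\Delta^{X}_{y,y'}$.

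\begin{theorem}
\label{thm:main:2}
For $y\not=y'$, the function $\zeta_{y,y'}(s)$ is holomorphic at $s=1$ and
$$
\zeta_{y,y'}(1)=r\,G_{Y}(y,y')+C,
$$
where $C\geq0$ is the constant given by \eqref{eqn:constant} below.
\end{theorem}

Since $X$ and $Y$ may be interchanged, this applies to {\em every} Ricci-flat $K3$ surface and to {\em every} pair of distinct points on it:
the Green function is a regularized sum of inverse eigenvalues on the dual surface.
\par
Theorem~\ref{thm:main:2} can be read as a Plancherel formula, in which Wilson loops replace characters.
For a loop $\ell$ in $X$, let $W_{\ell}(y)$ be the trace of the holonomy of $E_{y}$ along $\ell$. For $f\in C^{\infty}(Y)$, set
$\widehat{f}(\ell)=\int_{Y}f\,W_{\ell}$. Let $p_{t}$ be the scalar heat kernel of $X$, and let ${\bf E}_{x,t}$ be the expectation
over Brownian loops of duration $t$ based at $x$.

\begin{corollary}
\label{cor:Plancherel}
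If $\int_{Y}f=0$, then
$$
\int_{0}^{\infty}\!\!\int_{X}p_{t}(x,x)\,{\bf E}_{x,t}\,|\widehat{f}(\ell)|^{2}\,dx\,dt
=
r\int_{Y\times Y}G_{Y}(y,y')\,f(y)\,\overline{f(y')}\,dy\,dy'.
$$
\end{corollary}

We turn to the determinants $\det\Delta=\exp(-\zeta'(0))$, in which zero eigenvalues are omitted.
Let $F$ be the curvature of $E$. With orthonormal bases $\{e_{j}\}$ of $T_{x}X$ and $\{v_{\mu}\}$ of $T_{y}Y$, set
$$
\rho(x,y)=\frac{1}{16\pi^{2}}\sum_{j,\mu}|F(v_{\mu},e_{j})|^{2},
\qquad
U(x,y)=\int_{Y}\rho(x,z)\,G_{Y}(z,y)\,dz,
$$
where $|T|^{2}=\tr(T^{*}T)$, and define
$$
H(y,y')=16\pi^{2}\left\{\int_{X}U(x,y)\,U(x,y')\,dx-\int_{Y}G_{Y}(y,z)\,G_{Y}(z,y')\,dz\right\}.
$$
Let $\Delta_{X}$ be the scalar Laplacian of $X$, and let $\Delta^{\rm ad}_{y}$ be the Laplacian on the trace-free endomorphisms of $E_{y}$.

\begin{theorem}
\label{thm:main:3}
The limit $h(y)=\lim_{y'\to y}\{H(y,y')-\log d(y,y')^{2}\}$ exists. For $y\not=y'$,
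$$
\frac{\det\Delta^{X}_{y,y'}}{\sqrt{\det\Delta^{\rm ad}_{y}\,\det\Delta^{\rm ad}_{y'}}}
=
\frac{4\pi^{2}}{r}\,\det\Delta_{X}\cdot\exp\left(H(y,y')-\frac{h(y)+h(y')}{2}\right).
$$
\end{theorem}

This is the analogue of Kronecker's second limit formula, that is, of the bosonization formula in genus one.
The bundles $E_{y}\otimes E_{y'}^{\lor}$, which have no cohomology, play the role of the ineffective theta characteristics in \cite{MY}.
Up to normalization, the determinants are the quaternionic analytic torsions of \cite{KW}.
\par
We should say what these theorems do not give. They do not determine the dependence of $\det\Delta_{X}$ on the period of $X$,
so they do not answer Borcherds' question. They are identities between transcendental quantities, and they do not put the metric in closed form.
For the local models of a $K3$ surface near the discriminant locus, however, the formula becomes elementary.
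Theorem~\ref{thm:ALE} expresses the Green function of every ALE space as the trace of the inverse of an explicit finite matrix.
For type $A$, explicit formulae are due to Page \cite{Page} and Atiyah \cite{Atiyah}.
\par
The closest earlier work is on the Nahm transform. Our basic tool, the completeness relation of Lemma~\ref{lemma:completeness},
comes from that theory, as does its use in differentiating Green operators; see Corrigan--Goddard \cite{CG} and Braam--van Baal \cite{BvB}.
For $K3$ surfaces the transform was developed by Bartocci--Bruzzo--Hern\'andez Ruip\'erez \cite{BBH} and by Li \cite{Li}.
Li's inversion theorem concerns instantons whose Mukai vector differs from that of $E_{y}$.
We treat the excluded case, in which the transform is a skyscraper sheaf.
The point-splitting method for varying instanton determinants is taken from \cite{CGOT}.
That such determinants satisfy fourth order equations over a hyperk\"ahler base is an idea developed by Gerasimov--Kotov \cite{GK}.
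Expansions of the Ricci-flat metric near special points of the moduli space are studied in \cite{KTZ} and \cite{FXY}.
As far as we know, Theorems~\ref{thm:main:1} and \ref{thm:main:2} have not been stated before.
\par
The proof of Theorem~\ref{thm:main:1} has three steps.
\begin{itemize}
\item[(a)]
Because $E_{y}\otimes E_{y'}^{\lor}$ has no cohomology, the operator $G^{X}_{y,y'}$ is a harmonic function of $y\not=y'$.
\item[(b)]
As $y\to y'$, one eigenvalue tends to zero like $d(y,y')^{2}$. This produces exactly the pole of a fundamental solution in dimension four.
\item[(c)]
The regularization of the trace contributes a local term to the equation in (a).
Stokes' theorem on $Y$ then determines the coefficient of the pole.
\end{itemize}
Algebraic geometry is used only to show that dual pairs exist.
\par
Dual pairs are introduced in Section~\ref{sect:1}. Steps (a), (b) and (c) occupy Sections~\ref{sect:2}, \ref{sect:3} and \ref{sect:4}.
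The proofs of Theorems~\ref{thm:main:1} and \ref{thm:main:2} are completed in Section~\ref{sect:5}.
Section~\ref{sect:6} treats determinants and Section~\ref{sect:7} treats ALE spaces.

\section{Dual pairs of $K3$ surfaces}
\label{sect:1}

A Ricci-flat $K3$ surface is equipped with a hyperk\"ahler structure $I_{1},I_{2},I_{3}$. We set $I_{0}=1$, and the index $\mu$ runs over $0,1,2,3$.
The $I_{\mu}$ act diagonally on a product of such surfaces, and they act on $1$-forms by $(I_{\mu}\alpha)(u)=\alpha(I_{\mu}^{-1}u)$.
A $2$-form $\varphi$ on the surface is anti-self-dual if and only if it is invariant under all $I_{\mu}$.
Equivalently, $\sum_{j}\varphi(e_{j},I_{i}e_{j})=0$ for $i=1,2,3$. All Laplacians are non-negative.

\begin{definition}
\label{def:dual}
Let $X$, $Y$ be Ricci-flat $K3$ surfaces of volume $1$. Let $E$ be a Hermitian vector bundle of rank $r$ on $X\times Y$
with a unitary connection of curvature $F$. The restriction of $F$ to $TY\otimes TX$ is called the {\em mixed curvature}.
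We call $(X,Y,E)$ a {\em dual pair} if the following hold.
\begin{itemize}
\item[(D1)]
The trace-free part of $F$ is invariant under all $I_{\mu}$, and the mixed curvature is trace-free.
\item[(D2)]
$\chi(X,\End E_{y})=\chi(Y,\End E^{x})=0$.
\item[(D3)]
The bundle $E_{y}\otimes E_{y'}^{\lor}$ has no non-zero parallel sections if $y\not=y'$, and only the scalars if $y=y'$.
For each $y$, the mixed curvature is not identically zero on $X\times\{y\}$.
\end{itemize}
\end{definition}

By (D1), the closed form $\tr F$ is the sum of a form pulled back from $X$ and a form pulled back from $Y$.
Hence $E_{y}\otimes E_{y'}^{\lor}$ and $E^{x}\otimes(E^{x'})^{\lor}$ have anti-self-dual curvature.
Their holomorphic Euler characteristics vanish by (D2). If $(X,Y,E)$ is a dual pair, so is $(X,Y,E^{\lor})$.
Only (D3) is not visibly symmetric in $X$ and $Y$.

\begin{proposition}
\label{prop:existence}
Every Ricci-flat $K3$ surface $X$ of volume $1$ belongs to a dual pair $(X,Y,E)$ with $r=2$.
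\end{proposition}

\begin{pf}
{\em (Step 1) }
Write $\Lambda=H^{2}(X,{\bf Z})={\mathbb U}\oplus\Lambda'$, where ${\mathbb U}$ is a hyperbolic plane with standard basis $e,f$.
Let $K\subset\Lambda$ be the lattice of anti-self-dual classes. Its rank is at most $19$, whereas $\Lambda'$ has rank $20$.
Hence there is $l\in\Lambda'$ whose class in $\Lambda'/2\Lambda'$ is not in the image of $K$. Set
$$
\eta=e+(4-l^{2}/2)f+l.
$$
Then $\eta$ is primitive, $\eta^{2}=8$ and $\eta\not\in K+2\Lambda$.
Consider the $U(2)$-bundle with $c_{1}=\eta$ and $c_{2}=4$. Its $SO(3)$-bundle has $w_{2}\equiv\eta$ and $p_{1}=-8$.
\par{\em (Step 2) }
Call a positive $3$-plane in $\Lambda\otimes{\bf R}$ admissible if it is orthogonal to no root and to no $\lambda\in\eta+2\Lambda$ with $-8\leq\lambda^{2}<0$.
The period of $X$ is admissible by Step 1.
\par
For a metric with admissible period, no $SO(3)$-bundle with $w_{2}\equiv\eta$ and $p_{1}\geq-8$ carries a reducible anti-self-dual connection.
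The self-dual forms are spanned by parallel ones, so irreducible connections are unobstructed.
The moduli spaces are therefore smooth of dimension $-2p_{1}-12$, and they are empty for $p_{1}\geq-4$.
By Uhlenbeck compactness \cite[Sect.\,4.4]{DK}, the moduli space for $p_{1}=-8$ is a compact $4$-manifold.
Along a path of such metrics these moduli spaces form a proper submersion, so their diffeomorphism type is constant.
\par{\em (Step 3) }
The admissible planes form the complement of a locally finite union of submanifolds of codimension $3$. This complement is connected.
By the Torelli theorem and the surjectivity of the period map \cite[Sect.\,12.K]{Besse}, a path in it comes from a path of hyperk\"ahler metrics.
So we may deform to a $K3$ surface with Picard group ${\bf Z}\eta$ and K\"ahler class $\eta$.
By Donaldson's theorem \cite[Ch.\,6]{DK}, the moduli space is then that of stable bundles with Mukai vector $(2,\eta,2)$.
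It is a $K3$ surface by \cite{Mukai84}, \cite{Mukai87}. Hence the moduli space $Y$ for the given metric is a $K3$ surface.
\par{\em (Step 4) }
The $L^{2}$-metric of $Y$ is hyperk\"ahler, and the universal bundle has a connection satisfying (D1);
see \cite[Sect.\,5.2.3]{DK} and \cite[Sects.\,2.2, 2.3]{Li}.
For this connection, $F(v,\cdot)|_{TX}$ is the harmonic representative of $v\in T_{y}Y$.
The $E_{y}$ are irreducible and mutually inequivalent, so (D3) holds.
The Mukai vector of $E_{y}$ is isotropic. So is that of $E^{x}$, because the cohomological Fourier--Mukai transform is an isometry
(\cite{Mukai87}, \cite[Sect.\,3.2]{Li}). This gives (D2). Rescaling $Y$ does not affect these conditions.
\end{pf}

\section{The variation of the Green operator}
\label{sect:2}

In Sections~\ref{sect:2}--\ref{sect:6}, $(X,Y,E)$ is a dual pair. When there is no risk of confusion, we write
$$
V=E_{y}\otimes E_{y'}^{\lor},
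\qquad
\Delta=\Delta^{X}_{y,y'},
\qquad
G=\Delta^{-1},
$$
and we write $\nabla$ for the connection of $V$ along $X$. By (D3), $G$ exists when $y\not=y'$.
The connection of $E$ in the directions of $Y$ lets us differentiate families of operators, and their kernels, with respect to $y$.
We denote this covariant derivative by $D$, and we set $\Delta_{y}=-\sum_{\mu}D^{2}_{v_{\mu},v_{\mu}}$.

\subsection{The mixed curvature}
For $v\in T_{y}Y$, set $a_{v}=F(v,\cdot)|_{TX}$. This is a $1$-form on $X$ with values in the skew-Hermitian endomorphisms of $E_{y}$.
Acting on the first factor of $V$, it defines an operator from sections of $V$ to $V$-valued $1$-forms. We have $D_{v}\nabla=a_{v}$.
\par
Fix a unit vector $v$, and set $v_{\mu}=I_{\mu}v$, $a=a_{v}$, $a_{\mu}=a_{v_{\mu}}$ and $D_{\mu}=D_{v_{\mu}}$.
By (D1), $a_{\mu}=I_{\mu}a$. For every unit vector $u\in T_{x}X$, it follows that
\begin{equation}
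\label{eqn:A}
A(x,y):=\frac{1}{4}\sum_{j,\mu}F(v_{\mu},e_{j})^{*}F(v_{\mu},e_{j})=a^{*}a=-\sum_{\mu}a_{\mu}(u)^{2}\in\End E_{(x,y)}.
\end{equation}
The definition of $A$ is symmetric in $X$ and $Y$, and $\tr A=4\pi^{2}\rho$. We set
$$
N(y)=\int_{X}\tr A(x,y)\,dx=\|a\|^{2}_{L^{2}}.
$$
By (D3), $N(y)>0$.

\begin{lemma}
\label{lemma:Coulomb}
The form $a_{v}$ is coclosed on $X$, and $\sum_{\mu}(D_{\mu}F)(v_{\mu},u)=0$ for all $u\in TX$.
\end{lemma}

\begin{pf}
The Bianchi identity gives
$$
(D_{v}F)(u,u')=(\nabla_{u}a_{v})(u')-(\nabla_{u'}a_{v})(u).
$$
Put $u=e_{j}$, $u'=I_{1}e_{j}$ and sum over $j$.
The left-hand side vanishes, since by (D1) $\sum_{j}F(e_{j},I_{1}e_{j})$ is a scalar independent of $y$.
The right-hand side is twice the codifferential of $I_{1}a_{v}=a_{I_{1}v}$. This proves the first assertion.
The second is the first with $X$ and $Y$ interchanged.
\end{pf}

\subsection{Harmonicity}

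\begin{lemma}
\label{lemma:completeness}
If $y\not=y'$, then $\sum_{\mu}I_{\mu}^{-1}\nabla G\nabla^{*}I_{\mu}=1$ on $V$-valued $1$-forms.
\end{lemma}

\begin{pf}
Define ${\mathcal D}\colon C^{\infty}(V)^{\oplus4}\to C^{\infty}(T^{*}X\otimes V)$ by ${\mathcal D}(s_{\mu})=\sum_{\mu}I_{\mu}^{-1}\nabla s_{\mu}$.
The curvature $F_{V}$ is anti-self-dual. Hence, for $i=1,2,3$,
$$
\nabla^{*}I_{i}\nabla=\frac{1}{2}\sum_{j}F_{V}(e_{j},I_{i}e_{j})=0.
$$
Thus ${\mathcal D}^{*}{\mathcal D}=\Delta^{\oplus4}$, and ${\mathcal D}$ is elliptic and injective.
Its adjoint is equivalent to $d_{\nabla}^{*}\oplus d_{\nabla}^{+}$, so the index of ${\mathcal D}$ is $2\chi(X,V)=0$.
Therefore ${\mathcal D}$ is invertible, and ${\mathcal D}({\mathcal D}^{*}{\mathcal D})^{-1}{\mathcal D}^{*}=1$.
\end{pf}

\begin{proposition}
\label{prop:harmonic}
If $y\not=y'$, then
\begin{align}
\label{eqn:harmonic}
\Delta_{y}G&=0,
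\\
\label{eqn:first:order}
\sum_{\mu}a_{\mu}^{*}\,D_{\mu}(\nabla G)&=2AG.
\end{align}
\end{proposition}

\begin{pf}
The form $a_{\mu}$ is coclosed and skew-Hermitian, so $\nabla^{*}\circ a_{\mu}=a_{\mu}^{*}\circ\nabla$ as operators.
Together with the second assertion of Lemma~\ref{lemma:Coulomb}, this gives
\begin{equation}
\label{eqn:DDelta}
D_{\mu}\Delta=2a_{\mu}^{*}\nabla=2\nabla^{*}a_{\mu},
\qquad
\sum_{\mu}D^{2}_{v_{\mu},v_{\mu}}\Delta=2\sum_{\mu}a_{\mu}^{*}a_{\mu}=8A.
\end{equation}
Since $D_{\mu}G=-G(D_{\mu}\Delta)G$, we get
$$
\begin{aligned}
\Delta_{y}G
&=8GAG-2\sum_{\mu}G(D_{\mu}\Delta)G(D_{\mu}\Delta)G
\\
&=8\,Ga^{*}\Big(1-\sum_{\mu}I_{\mu}^{-1}\nabla G\nabla^{*}I_{\mu}\Big)aG.
\end{aligned}
$$
This vanishes by Lemma~\ref{lemma:completeness}.
Similarly, $D_{\mu}(\nabla G)=a_{\mu}G-2\nabla G\nabla^{*}a_{\mu}G$.
By the same lemma, the left-hand side of \eqref{eqn:first:order} equals $4AG-2AG$.
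\end{pf}

\section{The singularities of the Green function}
\label{sect:3}

\subsection{The singularity at $x=x'$}
For $x$ near $x'$, let ${\mathcal P}(x,x')$ be the parallel transport of $V$ from $x'$ to $x$ along the shortest geodesic. Define $R$ by
\begin{equation}
\label{eqn:Hadamard}
G(x,x')=\frac{{\mathcal P}(x,x')}{4\pi^{2}d(x,x')^{2}}+R(x,x').
\end{equation}

\begin{lemma}
\label{lemma:Hadamard}
Let $y\not=y'$.
\begin{itemize}
\item[(1)]
$R$ is of class $C^{1}$ near the diagonal of $X\times X$. As a $C^{1}$ section, it depends smoothly on $(y,y')$.
\item[(2)]
Let $Q$ be a differential operator of order at most $1$ on $V$. Then $\Tr(Q\Delta^{-s})$ is holomorphic at $s=1$,
and its value there is $\int_{X}\tr(QR)(x,x)\,dx$.
\end{itemize}
\end{lemma}

\begin{pf}
Write $d=d(x,x')$, and let $k_{t}$ be the heat kernel of $\Delta$. By \cite[Sects.\,2.5, 2.7]{BGV}, there is an expansion
$$
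k_{t}\sim(4\pi t)^{-2}e^{-d^{2}/4t}(u_{0}+tu_{1}+\cdots)
\qquad(t\to0),
$$
which may be differentiated in $x,x',y,y'$. Here $u_{0}=\theta^{-1/2}{\mathcal P}$, where $\theta$ is the volume density in normal coordinates.
Moreover, $u_{0}^{-1}u_{1}$ is the average of $-u_{0}^{-1}\Delta u_{0}$ along the geodesic.
\par
Since $X$ is Ricci-flat, $\theta=1+O(d^{4})$. In normal coordinates $z$ and in the radial gauge at $x'$, the connection form is
$$
\Gamma_{j}=\frac{1}{2}\sum_{k}(F_{V})_{kj}z^{k}+\frac{1}{3}\sum_{k,l}(\nabla_{l}F_{V})_{kj}z^{k}z^{l}+O(d^{3}).
$$
Hence $\Delta{\mathcal P}=-\sum_{j}\partial_{j}\Gamma_{j}+O(d^{2})=O(d^{2})$ by the Yang--Mills equation.
It follows that $u_{0}={\mathcal P}+O(d^{4})$ and $u_{1}=O(d^{2})$. Set
$$
\kappa_{t}=k_{t}-(4\pi t)^{-2}e^{-d^{2}/4t}{\mathcal P}.
$$
Near the diagonal, the $C^{1}$-norm of $\kappa_{t}$ is $O(t^{-1/2})$ as $t\to0$ and $O(t^{-2})$ as $t\to\infty$.
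The same holds for its derivatives in $(y,y')$. Since
\begin{equation}
\label{eqn:R}
R=\int_{0}^{\infty}\kappa_{t}\,dt,
\end{equation}
we get (1).
\par
On the diagonal, $Q(k_{t}-\kappa_{t})$ is homogeneous of degree $-2$ in $t$.
Therefore the meromorphic continuation is given for $1/2<\Re s<2$ by
$$
\Gamma(s)\Tr(Q\Delta^{-s})=\int_{0}^{\infty}t^{s-1}\int_{X}\tr(Q\kappa_{t})(x,x)\,dx\,dt.
$$
This proves (2).
\end{pf}

We set $m(x)=R(x,x)\in\End V_{x}$. By Lemma~\ref{lemma:Hadamard},
\begin{equation}
\label{eqn:zeta}
\zeta_{y,y'}(1)=\int_{X}\tr m=\int_{0}^{\infty}\left(\Tr e^{-t\Delta}-\frac{r^{2}}{(4\pi t)^{2}}\right)dt.
\end{equation}

\begin{lemma}
\label{lemma:anomaly}
If $y\not=y'$, then
$$
\Delta_{y}m(x)=-\frac{1}{4\pi^{2}}\,A(x,y)\otimes1,
\qquad
\Delta_{y'}m(x)=-\frac{1}{4\pi^{2}}\,1\otimes{}^{t}\!A(x,y').
$$
\end{lemma}

\begin{pf}
Let $\gamma\colon[0,d]\to X$ be the unit speed geodesic from $x'$ to $x$. Then
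$$
D_{\mu}{\mathcal P}(x,x')=-\int_{0}^{d}{\mathcal P}(x,\gamma(s))\,a_{\mu}(\dot{\gamma}(s))\,{\mathcal P}(\gamma(s),x')\,ds.
$$
Differentiate again and sum over $\mu$. The terms containing a derivative of $F$ cancel by Lemma~\ref{lemma:Coulomb}.
The remaining double integrals give $d^{2}\sum_{\mu}a_{\mu}(\dot{\gamma})^{2}\,{\mathcal P}+O(d^{3})$. By \eqref{eqn:A},
$$
\Delta_{y}{\mathcal P}=d^{2}(A\otimes1){\mathcal P}+O(d^{3}).
$$
Apply $\Delta_{y}$ to \eqref{eqn:Hadamard}, use \eqref{eqn:harmonic}, and let $x'\to x$. This gives the first equality.
The second is the first for $E^{\lor}$.
\end{pf}

\subsection{The singularity at $y=y'$}
By (D3), the lowest eigenvalue $\lambda$ of $\Delta$ is simple when $(y,y')$ is near the diagonal of $Y\times Y$.
Let $\Pi$ be its eigenprojection. Then $\lambda$ and the kernel of $\Pi$ are smooth in all variables.

\begin{lemma}
\label{lemma:pole}
\begin{itemize}
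\item[(1)]
$\lambda=N(y')\,d(y,y')^{2}/r+O(d(y,y')^{3})$.
\item[(2)]
The quantities $G(x,x')-\lambda^{-1}\Pi(x,x')$ for $x\not=x'$, $R-\lambda^{-1}\Pi$, and $\log\det\Delta-\log\lambda$
extend continuously across $y=y'$. The last one takes there the value $\log\det\Delta_{X}+\log\det\Delta^{\rm ad}_{y}$.
\end{itemize}
\end{lemma}

\begin{pf}
Write $y=\exp_{y'}(tv)$ with $|v|=1$. Identify $V$ with $\End E_{y'}$ by parallel transport along this geodesic.
The connection becomes $\nabla+ta_{v}+O(t^{2})$.
By \eqref{eqn:DDelta}, the first order variation of $\Delta$ annihilates $\id$.
Hence the normalized eigensection is $\psi=\id/\sqrt{r}+O(t^{2})$, and
$$
\lambda=\|(\nabla+ta_{v}+O(t^{2}))\psi\|^{2}=t^{2}\|a_{v}\|^{2}/r+O(t^{3}).
$$
This proves (1).
\par
Each quantity in (2) is given by an integral of the heat kernel over $t$. The part $t\leq1$ is continuous across $y=y'$.
For $t\geq1$, the kernel $k_{t}-e^{-t\lambda}\Pi$ decays exponentially, uniformly near $y=y'$.
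The term $e^{-t\lambda}\Pi$ produces the singular parts $\lambda^{-1}\Pi$ and $\log\lambda$.
Finally, $\End E_{y}$ is the orthogonal sum of the scalars and the trace-free endomorphisms. This proves (2).
\end{pf}

\begin{lemma}
\label{lemma:delta}
Consider a Hermitian vector bundle with unitary connection on $Y$. Let $s$ be a smooth section over $Y\setminus\{y'\}$ such that
$$
s(y)=\frac{e(y)}{4\pi^{2}d(y,y')^{2}}+O(d(y,y')^{-1})
$$
for a smooth section $e$. Assume that $\nabla^{*}\nabla s=f$ on $Y\setminus\{y'\}$ with $f\in L^{1}$.
Then $\nabla^{*}\nabla s=f+e(y')\,\delta_{y'}$ as distributions on $Y$.
\end{lemma}

\begin{pf}
The distribution $\nabla^{*}\nabla s-f$ is supported at $y'$.
Its value on a test section $\varphi$ therefore equals its value on $\chi_{\epsilon}\varphi$.
Here $\chi_{\epsilon}(z)=\chi(z/\epsilon)$ in normal coordinates, and $\chi$ is a cut-off function equal to $1$ near $0$.
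Let $\Delta_{0}$ be the Euclidean Laplacian. In a local frame,
$$
\nabla^{*}\nabla(\chi_{\epsilon}\varphi)=(\Delta_{0}\chi_{\epsilon})\,\varphi(y')+O(\epsilon^{-1}).
$$
The function $1/(4\pi^{2}|z|^{2})$ is the fundamental solution of $\Delta_{0}$ on ${\bf R}^{4}$.
Hence the value tends to $\langle e(y'),\varphi(y')\rangle$ as $\epsilon\to0$.
\end{pf}

\section{The zeta value at $s=1$}
\label{sect:4}

\begin{theorem}
\label{thm:zeta}
One has $N(y)=4\pi^{2}$ for all $y\in Y$. There is a constant $C$ such that $\zeta_{y,y'}(1)=r\,G_{Y}(y,y')+C$ for all $y\not=y'$.
\end{theorem}

\begin{pf}
Fix $y'$. By \eqref{eqn:zeta} and Lemma~\ref{lemma:pole},
$$
\zeta_{y,y'}(1)=\frac{r}{N(y')\,d(y,y')^{2}}+O(d(y,y')^{-1}).
$$
By Lemmas~\ref{lemma:anomaly} and \ref{lemma:delta}, we get the equality of distributions
$$
\Delta_{y}\,\zeta_{y,y'}(1)=\frac{4\pi^{2}r}{N(y')}\,\delta_{y'}-\frac{r}{4\pi^{2}}\,N(y).
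$$
Integrating over $Y$ gives $N(y')\int_{Y}N=16\pi^{4}$. Hence $N$ is constant. Since $Y$ has volume $1$, we get $N=4\pi^{2}$.
\par
The equation now reads $\Delta_{y}\,\zeta_{y,y'}(1)=r(\delta_{y'}-1)$. Thus $\zeta_{y,y'}(1)-r\,G_{Y}(y,y')$ is independent of $y$.
It is also symmetric in $y$ and $y'$, because $E_{y'}\otimes E_{y}^{\lor}$ is the complex conjugate of $V$. So it is constant.
\end{pf}

The equality $N=4\pi^{2}$ recovers the comparison of the volumes of $X$ and $Y$ that is proved cohomologically in \cite[Sect.\,3.1]{Li}.

\begin{proof}[Proof of Corollary~\ref{cor:Plancherel}]
By the Feynman--Kac formula for vector bundles \cite[Ch.\,7]{Hsu},
$$
\Tr e^{-t\Delta^{X}_{y,y'}}=\int_{X}p_{t}(x,x)\,{\bf E}_{x,t}\left[W_{\ell}(y)\overline{W_{\ell}(y')}\right]dx.
$$
Multiply \eqref{eqn:zeta} by $f(y)\overline{f(y')}$ and integrate over $Y\times Y$. Fubini's theorem applies.
Indeed, the integrand of \eqref{eqn:zeta} is $O(t^{-1/2})$ uniformly for $t\leq1$, and
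$\int_{1}^{\infty}\Tr e^{-t\Delta}\,dt=O(d(y,y')^{-2})$.
The terms independent of $(y,y')$ drop out since $\int_{Y}f=0$. The result follows from Theorem~\ref{thm:zeta}.
\end{proof}

\section{The Poisson summation formula}
\label{sect:5}

\subsection{Proof of Theorem~\ref{thm:main:1}}
{\em (Step 1) }
Fix $x\not=x'$ and $y'$. Set $\widehat{V}=E^{x}\otimes(E^{x'})^{\lor}$.
The space \eqref{eqn:W} equals $\widehat{V}_{y}\otimes\widehat{V}_{y'}^{\lor}$. So we may regard
$$
s(y)=G^{X}_{y,y'}(x,x')
$$
as a section of $\widehat{V}$ with values in the fixed vector space $\widehat{V}_{y'}^{\lor}$.
The derivative $D$ acts on the factors $E_{(x,y)}$ and $E_{(x',y)}^{\lor}$ of \eqref{eqn:W}. It is therefore the connection of $\widehat{V}$.
By \eqref{eqn:harmonic}, $\Delta^{Y}_{x,x'}s=0$ on $Y\setminus\{y'\}$.
\par
At $y=y'$, we have $\Pi(x,x')=r^{-1}\,\id_{E_{(x,y)}}\otimes\id_{E_{(x',y)}}^{*}$. As an element of \eqref{eqn:W}, this is $r^{-1}\id_{\widehat{V}_{y'}}$.
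By Lemma~\ref{lemma:pole} and the equality $N=4\pi^{2}$, the section $s$ satisfies the hypothesis of Lemma~\ref{lemma:delta} with $e=r\,\Pi(x,x')$. Hence
\begin{equation}
\label{eqn:fundamental}
\Delta^{Y}_{x,x'}s=\id_{\widehat{V}_{y'}}\,\delta_{y'}.
\end{equation}
Pair \eqref{eqn:fundamental} with an element of $\ker\Delta^{Y}_{x,x'}$. It shows that this element vanishes at the arbitrary point $y'$.
So $\Delta^{Y}_{x,x'}$ is invertible, and \eqref{eqn:fundamental} says that $s(y)=G^{Y}_{x,x'}(y,y')$.
\par{\em (Step 2) }
It remains to verify (D3) with $X$ and $Y$ interchanged. (For the algebraic counterpart, see \cite{Huybrechts}.)
The case $x\not=x'$ is contained in Step 1.
\par
Fix $x$ and a unit vector $u\in T_{x}X$. Set $x_{t}=\exp_{x}(tu)$ and $k=\dim\ker\Delta^{Y}_{x,x}$.
Let $\psi_{1},\ldots,\psi_{k}$ be an orthonormal basis, smooth in $t$, of the spectral subspace of $\Delta^{Y}_{x_{t},x}$
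for the $k$ lowest eigenvalues. Let $M(t)$ be the matrix of $\Delta^{Y}_{x_{t},x}$ in this basis.
By Step 1 and the min-max principle, $0<M(t)\leq ct^{2}$ for some $c>0$ and all small $t\not=0$. For fixed $y\not=y'$,
$$
G^{Y}_{x_{t},x}(y,y')=\sum_{i,j}(M(t)^{-1})_{ij}\,\psi_{i}(y)\otimes\psi_{j}(y')^{*}+O(1)
\qquad(t\to0).
$$
On the other hand, Step 1 and \eqref{eqn:Hadamard} give
$$
\lim_{t\to0}4\pi^{2}t^{2}\,G^{Y}_{x_{t},x}(y,y')=\id_{E_{(x,y)}}\otimes\id_{E_{(x,y')}}^{*}.
$$
This limit has rank one as a map from $\End E_{(x,y')}$ to $\End E_{(x,y)}$.
At $t=0$ the $\psi_{i}$ are parallel, so they are linearly independent at every point.
Hence $t^{2}M(t)^{-1}$ converges to a matrix of rank one. Since $t^{2}M(t)^{-1}\geq c^{-1}$, we get $k=1$ and $M(t)\sim4\pi^{2}t^{2}/r$.
\par
Now that $k=1$, the proof of Lemma~\ref{lemma:pole} (1) applies on $Y$. It gives
\begin{equation}
\label{eqn:dual:N}
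\int_{Y}\tr A(x,y)\,dy=4\pi^{2}.
\end{equation}
In particular, the mixed curvature is not identically zero on $\{x\}\times Y$.
\qed

\subsection{The constant}
For a unit vector $u\in T_{x}X$, let $\beta_{u}=(\nabla_{u}F)(u,\cdot)|_{TY}$. This is a $1$-form on $Y$ with values in $\End E^{x}$.
Set $A^{x}=A(x,\cdot)$. Let $G^{Y}_{x,x}$ be the inverse of $\Delta^{Y}_{x,x}$ on the orthogonal complement of $\id$, extended by zero.
Together with Theorem~\ref{thm:zeta}, the following proves Theorem~\ref{thm:main:2}.

\begin{proposition}
\label{prop:constant}
The non-negative number
$$
c(x)=\frac{1}{12}\|\beta_{u}\|^{2}_{L^{2}(Y)}+\langle G^{Y}_{x,x}A^{x},A^{x}\rangle_{L^{2}(Y)}
$$
is independent of $u$, and
\begin{equation}
\label{eqn:constant}
C=\frac{r^{2}}{16\pi^{4}}\int_{X}c(x)\,dx.
\end{equation}
\end{proposition}

\begin{pf}
Identify $E^{x_{t}}$ with $E^{x}$ by parallel transport along $x_{t}=\exp_{x}(tu)$. In this proof, $\nabla$ is the connection along $Y$.
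The connection of $E^{x_{t}}$ becomes $\nabla+B_{t}$, where
$$
B_{t}=\int_{0}^{t}b(s)\,ds,
\qquad
b(s)=F(\dot{x}_{s},\cdot)|_{TY},
\qquad
b'(0)=\beta_{u}.
$$
By \eqref{eqn:dual:N}, $\|b(s)\|^{2}=4\pi^{2}$. Hence
$$
\begin{aligned}
\|B_{t}\|^{2}
&=\int_{0}^{t}\!\!\int_{0}^{t}\Big(4\pi^{2}-\frac{1}{2}\|b(s)-b(s')\|^{2}\Big)ds\,ds'
\\
&=4\pi^{2}t^{2}-\frac{t^{4}}{12}\|\beta_{u}\|^{2}+O(t^{5}).
\end{aligned}
$$
By Lemma~\ref{lemma:Coulomb}, $b(t)$ is coclosed for $\nabla+[B_{t},\cdot\,]$. Thus
$$
\nabla^{*}b(t)=\sum_{\mu}[B_{t}(v_{\mu}),b(t)(v_{\mu})]=O(t^{2}).
$$
It follows that
$$
\Delta^{Y}_{x_{t},x}\,\id=\nabla^{*}B_{t}+B_{t}^{*}B_{t}=t^{2}A^{x}+O(t^{3}),
\qquad
\langle\Delta^{Y}_{x_{t},x}\,\id,\id\rangle=\|B_{t}\|^{2}.
$$
Take the Schur complement with respect to ${\bf C}\,\id\oplus\id^{\perp}$. Since $\|\id\|^{2}=r$, we get
$$
\langle G^{Y}_{x_{t},x}\,\id,\id\rangle
=\frac{r^{2}}{4\pi^{2}t^{2}-c(x)\,t^{4}+O(t^{5})}
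=\frac{r^{2}}{4\pi^{2}t^{2}}+\frac{r^{2}c(x)}{16\pi^{4}}+O(t).
$$
By Theorem~\ref{thm:main:1} and \eqref{eqn:Hadamard}, the left-hand side equals
$$
\int_{Y\times Y}\tr\big(G^{X}_{y,y'}(x_{t},x)\,{\mathcal P}^{-1}\big)
=\frac{r^{2}}{4\pi^{2}t^{2}}+\int_{Y\times Y}\tr\big(R(x_{t},x)\,{\mathcal P}^{-1}\big).
$$
By Lemma~\ref{lemma:pole}, $R=O(d(y,y')^{-2})$ uniformly in $t$. Letting $t\to0$, we obtain
$$
\int_{Y\times Y}\tr m(x)=\frac{r^{2}c(x)}{16\pi^{4}}.
$$
So $c(x)$ is independent of $u$. Integrate over $X$ and use \eqref{eqn:zeta} and Theorem~\ref{thm:zeta}.
Since $G_{Y}$ has mean zero, we get \eqref{eqn:constant}.
\end{pf}

\section{An analogue of Kronecker's second limit formula}
\label{sect:6}

For $y\not=y'$, set
$$
L(y,y')=\log\det\Delta^{X}_{y,y'},
\qquad
w(y,y')=4\int_{X}\tr\big((A(x,y)\otimes1)\,m(x)\big)\,dx.
$$

\begin{lemma}
\label{lemma:det}
There is $f\in C^{\infty}(Y)$ such that $\Delta_{y}L(y,y')=-w(y,y')-f(y)$ for $y\not=y'$.
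\end{lemma}

\begin{pf}
We have $D_{\mu}\zeta_{y,y'}(s)=-s\Tr((D_{\mu}\Delta)\Delta^{-s-1})$. By \eqref{eqn:DDelta} and Lemma~\ref{lemma:Hadamard} (2),
$$
D_{\mu}L=2\int_{X}\tr(a_{\mu}^{*}\nabla R)(x,x)\,dx.
$$
Take the divergence in $y$. By Lemma~\ref{lemma:Coulomb},
\begin{equation}
\label{eqn:DeltaL}
-\Delta_{y}L=2\int_{X}\tr\Big(\sum_{\mu}a_{\mu}^{*}D_{\mu}(\nabla R)\Big)(x,x)\,dx.
\end{equation}
Let $S=G-R$ be the singular term in \eqref{eqn:Hadamard}. By \eqref{eqn:first:order}, for $x\not=x'$,
\begin{equation}
\label{eqn:T}
\sum_{\mu}a_{\mu}^{*}D_{\mu}(\nabla R)=2AR+T,
\qquad
T:=2AS-\sum_{\mu}a_{\mu}^{*}D_{\mu}(\nabla S).
\end{equation}
By Lemma~\ref{lemma:Hadamard} (1), $T$ extends continuously to $x=x'$, and the extension is smooth in $y\not=y'$.
\par
We claim that $\tr T(x,x)$ is independent of $y'$.
Write ${\mathcal P}=P\otimes P'$, where $P$ and $P'$ are the parallel transports of $E_{y}$ and $E_{y'}^{\lor}$.
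The operators $A$, $a_{\mu}$ and $D_{\mu}$ act only on the first factor. Hence
$$
T=T_{0}\otimes P'+\sum_{j=1}^{4}T_{j}\otimes\nabla_{e_{j}}P',
$$
where $T_{0},\ldots,T_{4}$ are independent of $y'$. Therefore
$$
\tr(T{\mathcal P}^{-1})=r\tr(T_{0}P^{-1})+\sum_{j=1}^{4}\tr(T_{j}P^{-1})\,\tr\big((\nabla_{e_{j}}P')P'^{-1}\big).
$$
The last factor is the connection form of $\det E_{y'}^{\lor}$ in the radial gauge.
It is determined by $\tr F|_{X\times\{y'\}}$, which is independent of $y'$. Letting $x'\to x$ proves the claim.
By \eqref{eqn:DeltaL} and \eqref{eqn:T}, the lemma holds with $f(y)=2\int_{X}\tr T(x,x)\,dx$.
\end{pf}

\begin{proof}[Proof of Theorem~\ref{thm:main:3}]
Write $d=d(y,y')$. By Lemma~\ref{lemma:pole} and Theorem~\ref{thm:zeta},
$$
L=\log d^{2}+O(1),
\qquad
w=4\lambda^{-1}\Tr(A\Pi)+O(1)=4d^{-2}+O(d^{-1}).
$$
By Lemma~\ref{lemma:delta} with $e=0$, the equality of Lemma~\ref{lemma:det} holds in the sense of distributions.
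By Lemmas~\ref{lemma:anomaly} and \ref{lemma:delta},
$$
\Delta_{y'}w=16\pi^{2}\delta_{y}-\frac{1}{\pi^{2}}\int_{X}\tr A(x,y)\,\tr A(x,y')\,dx.
$$
Let $\delta$ be the kernel of the identity operator. Then we have on $Y\times Y$
$$
\Delta_{y'}\Delta_{y}L=16\pi^{2}\Big(\int_{X}\rho(x,y)\,\rho(x,y')\,dx-\delta\Big).
$$
Apply the Green operator $G_{Y}$ in each variable. Since $L$ is symmetric, we get
\begin{equation}
\label{eqn:LH}
L(y,y')=H(y,y')+\phi(y)+\phi(y'),
\end{equation}
where $\phi(y)=\int_{Y}L(y,z)\,dz-\frac{1}{2}\int_{Y\times Y}L$. The function $\phi$ is continuous.
\par
Subtract $\log d^{2}$ from \eqref{eqn:LH} and let $y'\to y$. By Lemma~\ref{lemma:pole}, the limit $h(y)$ exists and
$$
h(y)+2\phi(y)=\log\frac{4\pi^{2}}{r}+\log\det\Delta_{X}+\log\det\Delta^{\rm ad}_{y}.
$$
Eliminating $\phi$ from \eqref{eqn:LH} gives the theorem.
\end{proof}

\section{The Green function of an ALE space}
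\label{sect:7}

We recall Kronheimer's construction \cite{Kronheimer}. Let $\Gamma\subset Sp(1)$ be a finite group of order $n>1$.
It acts on ${\bf H}$ from the right, and the $I_{\mu}$ act from the left. Let ${\mathcal R}$ be the regular representation of $\Gamma$. Set
$$
{\mathcal S}=\End({\mathcal R})^{\Gamma},
\qquad
{\mathcal M}=({\bf H}\otimes_{\bf R}{\mathfrak u}({\mathcal R}))^{\Gamma}.
$$
Then $\dim_{\bf C}{\mathcal S}=n$ and $\dim_{\bf R}{\mathcal M}=4n$.
Write $B_{1},\ldots,B_{4}$ for the components of $B\in{\mathcal M}$. The metric and the moment map are
$$
|B|^{2}=\frac{1}{n}\sum_{j}\tr(B_{j}^{*}B_{j}),
\qquad
\nu_{i}(B)=\sum_{j}B_{j}\,(I_{i}B)_{j}
\quad(i=1,2,3).
$$
Let $\xi$ be a generic triple of trace-free, skew-Hermitian, central elements of ${\mathcal S}$.
The group $U({\mathcal R})^{\Gamma}/U(1)$ acts freely on $\nu^{-1}(\xi)$.
The quotient $Y_{\xi}$ is a hyperk\"ahler ALE $4$-manifold asymptotic to ${\bf H}/\Gamma$.
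Every non-flat hyperk\"ahler ALE $4$-manifold arises in this way \cite{Kronheimer2}.

\begin{theorem}
\label{thm:ALE}
Let $B,B'\in\nu^{-1}(\xi)$ represent distinct points $y,y'\in Y_{\xi}$. Define an endomorphism of the $n$-dimensional space ${\mathcal S}$ by
$$
\Delta_{B,B'}(s)=-\sum_{j}\left(B_{j}^{2}\,s-2B_{j}\,s\,B'_{j}+s\,{B'_{j}}^{2}\right).
$$
Then the Green function of $Y_{\xi}$ that vanishes at infinity is
$$
G_{Y_{\xi}}(y,y')=\frac{1}{4\pi^{2}}\Tr\Delta_{B,B'}^{-1}.
$$
\end{theorem}

\begin{pf}
{\em (Step 1) }
Define $\nabla\colon{\mathcal S}\to{\mathcal M}\otimes{\bf C}$ by $\nabla s=Bs-sB'$.
With the trace inner products, $\Delta_{B,B'}=\nabla^{*}\nabla$ and
$$
\nabla^{*}I_{i}\nabla s=s\,\xi_{i}-\xi_{i}\,s=0.
$$
If $\nabla s=0$, then $s^{*}s$ commutes with $B'$. Since the action is free, $s^{*}s$ is a scalar.
Hence $\nabla$ is injective for $y\not=y'$, and its kernel is ${\bf C}\,\id$ for $B=B'$.
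Since $\dim{\mathcal M}\otimes{\bf C}=4\dim{\mathcal S}$, Lemma~\ref{lemma:completeness} holds with the same proof.
\par{\em (Step 2) }
Let $a$ be a horizontal unit vector at $B$. Let $B^{(\mu)}(t)$ be the geodesic of $\nu^{-1}(\xi)$ with initial velocity $a_{\mu}=I_{\mu}a$.
These four curves project to mutually orthogonal geodesics of $Y_{\xi}$.
Horizontality gives $\sum_{j}[B_{j},(a_{\mu})_{j}]=0$, and hence $\nabla^{*}a_{\mu}=a_{\mu}^{*}\nabla$.
\par
The acceleration $\ddot{B}^{(\mu)}(0)$ is the unique normal vector with $d\nu(\ddot{B}^{(\mu)}(0))=-2\nu(a_{\mu})$.
We have $\nu_{i}(I_{\mu}a)=\nu_{i}(a)$ for $\mu=0,i$, and $\nu_{i}(I_{\mu}a)=-\nu_{i}(a)$ otherwise.
Thus $\sum_{\mu}\ddot{B}^{(\mu)}(0)=0$, and \eqref{eqn:DDelta} holds with $A=a^{*}a$.
By the proof of Proposition~\ref{prop:harmonic}, $\Tr\Delta_{B,B'}^{-1}$ is harmonic in $y\not=y'$.
\par{\em (Step 3) }
As in Lemma~\ref{lemma:pole}, $\Tr\Delta_{B,B'}^{-1}=d(y,y')^{-2}+O(d(y,y')^{-1})$ as $y\to y'$.
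\par
As $y\to\infty$, we have $|B|\to\infty$, and every limit point $B^{\infty}$ of $B/|B|$ lies in $\nu^{-1}(0)$.
By \cite[Sect.\,3]{Kronheimer}, the components of $B^{\infty}$ commute, and their joint eigenvalues form one $\Gamma$-orbit in ${\bf H}$.
Hence $-\sum_{j}(B^{\infty}_{j})^{2}=1$. It follows that $|B|^{-2}\Delta_{B,B'}\to1$, so $\Tr\Delta_{B,B'}^{-1}\to0$.
The result follows from Lemma~\ref{lemma:delta} and the maximum principle.
\end{pf}

At $\xi=0$, the eigenvalues of $\Delta_{B,B'}$ are the numbers $|y-y'\gamma|^{2}$, $\gamma\in\Gamma$,
and the formula of Theorem~\ref{thm:ALE} reduces to the method of images on ${\bf H}/\Gamma$.

\begin{thebibliography}{99}

\bibitem{Atiyah}
M.\,F. Atiyah, {\em Green's functions for self-dual four-manifolds}, Adv. Math. Suppl. Stud. {\bf 7A} (1981), 129--158.

\bibitem{BBH}
C. Bartocci, U. Bruzzo, D. Hern\'andez Ruip\'erez, {\em A Fourier--Mukai transform for stable bundles on $K3$ surfaces},
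J. Reine Angew. Math. {\bf 486} (1997), 1--16.

\bibitem{BGV}
N. Berline, E. Getzler, M. Vergne, {\em Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{Besse}
A.\,L. Besse, {\em Einstein Manifolds}, Springer, 1987.

\bibitem{Borcherds}
R.\,E. Borcherds, {\em Automorphic forms with singularities on Grassmannians}, Invent. Math. {\bf 132} (1998), 491--562.

\bibitem{BvB}
P.\,J. Braam, P. van Baal, {\em Nahm's transformation for instantons}, Comm. Math. Phys. {\bf 122} (1989), 267--280.

\bibitem{CG}
E. Corrigan, P. Goddard, {\em Construction of instanton and monopole solutions and reciprocity}, Ann. Physics {\bf 154} (1984), 253--279.

\bibitem{CGOT}
E. Corrigan, P. Goddard, H. Osborn, S. Templeton, {\em Zeta-function regularization and multi-instanton determinants},
Nuclear Phys. B {\bf 159} (1979), 469--496.

\bibitem{DK}
S.\,K. Donaldson, P.\,B. Kronheimer, {\em The Geometry of Four-Manifolds}, Oxford Univ. Press, 1990.

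\bibitem{FXY}
J. Fu, Y. Xiao, S.-T. Yau, {\em Explicit Ricci-flat metrics on Kummer $K3$ surfaces}, arXiv:2610.11077.

\bibitem{GK}
A. Gerasimov, A. Kotov, {\em Transgression on hyperk\"ahler manifolds and generalized higher torsion forms}, arXiv:math/0012248.

\bibitem{Hsu}
E.\,P. Hsu, {\em Stochastic Analysis on Manifolds}, Amer. Math. Soc., 2002.

\bibitem{Huybrechts}
D. Huybrechts, {\em Derived and abelian equivalence of $K3$ surfaces}, J. Algebraic Geom. {\bf 17} (2008), 375--400.

\bibitem{KTZ}
S. Kachru, A. Tripathy, M. Zimet, {\em $K3$ metrics}, arXiv:2006.02435.

\bibitem{KW}
K. K\"ohler, G. Weingart, {\em Quaternionic analytic torsion}, Adv. Math. {\bf 178} (2003), 375--395.

\bibitem{Kronheimer}
P.\,B. Kronheimer, {\em The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. {\bf 29} (1989), 665--683.

\bibitem{Kronheimer2}
P.\,B. Kronheimer, {\em A Torelli-type theorem for gravitational instantons}, J. Differential Geom. {\bf 29} (1989), 685--697.

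\bibitem{Li}
Y. Li, {\em Mukai duality on $K3$ surfaces from the differential geometric perspective}, arXiv:1908.05017.

\bibitem{MY}
S. Ma, K.-I. Yoshikawa, {\em $K3$ surfaces with involution, equivariant analytic torsion, and automorphic forms on the moduli space IV:
the structure of the invariant}, Compos. Math. {\bf 156} (2020), 1965--2019.

\bibitem{Mukai84}
S. Mukai, {\em Symplectic structure of the moduli space of sheaves on an abelian or $K3$ surface}, Invent. Math. {\bf 77} (1984), 101--116.

\bibitem{Mukai87}
S. Mukai, {\em On the moduli space of bundles on $K3$ surfaces I}, in: Vector Bundles on Algebraic Varieties (Bombay, 1984),
Oxford Univ. Press, 1987, 341--413.

\bibitem{Page}
D.\,N. Page, {\em Green's functions for gravitational multi-instantons}, Phys. Lett. B {\bf 85} (1979), 369--372.

\end{thebibliography}

\end{document}
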